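\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{mathpartir}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}[1]{\mathsf{TT}_{#1}}
\newcommand{\Con}[1]{\mathsf{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Uni}{\Con{U}}
\newcommand{\El}{\Con{El}}
\newcommand{\Id}{\Con{Id}}
\newcommand{\In}{\Con{in}}
\newcommand{\Out}{\Con{out}}
\newcommand{\Ext}[3]{\{#1\mid #2\hookrightarrow #3\}}
\newcommand{\plam}[1]{\langle #1\rangle}
\newcommand{\at}{\mathbin{@}}
\newcommand{\ph}{\Con{ph}}
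\newcommand{\Ty}{\Con{Ty}}
\newcommand{\Tm}{\Con{Tm}}
\newcommand{\Var}{\Con{Var}}
\newcommand{\Ne}{\Con{Ne}}
\newcommand{\Nf}{\Con{Nf}}
\newcommand{\nf}{\Con{nf}}
\newcommand{\Comp}{\Con{Comp}}
\newcommand{\env}{\Con{env}}
\newcommand{\norm}{\Con{norm}}
\newcommand{\id}{\Con{id}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wt}[1]{#1^{\bullet}}
\newcommand{\qt}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title[Normalization one phase at a time]{Normalization for controlled unfolding,\\ one phase at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Controlled unfolding of definitions is explained by elaboration to $\TT{\PP}$, an extension of
  Martin-L\"of type theory by a semilattice of proposition symbols and by extension types. Gratzer,
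  Sterling, Angiuli, Coquand, and Birkedal proved normalization for $\TT{\PP}$ using synthetic Tait
  computability and stabilized neutral forms. We give a short constructive proof that needs
  neither. We argue by induction on the \emph{phase} of a context, the conjunction of the
  propositions it assumes. Once the phase is fixed, each new connective behaves either as a unit
  type or as a wrapper around its argument, so the usual normalization model of Martin-L\"of type
  theory applies. Every type and term turns out to have exactly one normal form, a plain syntax
  tree. Decidability of equality and injectivity of type constructors follow.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A proof assistant must decide when to replace a defined name by its definition. In the
\emph{controlled unfolding} of Gratzer, Sterling, Angiuli, Coquand, and Birkedal~\cite{GSACB}, the
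user makes this choice locally. A definition $a : A$ is assigned a proposition symbol $p$, and its
name becomes a constant of the \emph{extension type} $\Ext{A}{p}{a}$, whose elements agree with $a$
wherever $p$ is assumed. To run this elaboration one must decide definitional equality in the
resulting core calculus $\TT{\PP}$. The main theorem of~\cite{GSACB} provides the means: $\TT{\PP}$
has a sound and complete normalization function, and its normal forms have decidable equality.

What makes the theorem difficult is that a stuck term need not stay stuck. If $x$ is a variable of
type $\Ext{A}{p}{a}$, then its underlying element $\Out_p\,x$ is neutral until $p$ is assumed, and
equal to $a$ afterwards. A Kripke argument whose worlds may acquire new propositions therefore has
no presheaf of neutral forms in the usual sense. The proof in~\cite[\S6]{GSACB} follows Sterling and
Angiuli~\cite{SA} in \emph{stabilizing} neutrals. Each neutral is indexed by the condition under
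which it computes, each reflection is supplied with a value to be used under that condition, and
normal forms become a quotient inductive type. The construction takes place in a glued topos, using
modalities and strict gluing types, over a category of atomic substitutions specified by a
$(2,1)$-categorical universal property.

\subsection{Contributions}

We prove the theorem with ordinary neutral forms and ordinary presheaves, by never allowing a world
to acquire a new proposition. Call the conjunction of the propositions assumed by a context its
\emph{phase}. Among contexts of a single phase, neutrals do stay neutral. A subterm that lies under a
new assumption belongs to a strictly smaller phase, and we obtain its normal form from an induction
hypothesis. This induction is well-founded because any derivation mentions only finitely many
proposition symbols.

The result (Theorem~\ref{thm:main}) is that every type and term of $\TT{\PP}$ has exactly one normal
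form, for any semilattice $\PP$ with decidable equality. We deduce the soundness, completeness, and
decidability statements of~\cite{GSACB}. We also deduce the surjectivity of normalization and the
injectivity of type constructors, which are stated there without detailed proof.

The induction on phases is our contribution. Within one phase we use Coquand's normalization
model~\cite{Coq}, which we construct in full; no normalization theorem is assumed. We rely on two
general facts: generalized algebraic theories have initial models~\cite{Car}, and presheaf categories
interpret extensional type theory with cumulative universes~\cite{Hof,HS}. As in~\cite{Coq}, the
metatheory is constructive set theory with a hierarchy of universes.

\subsection{Outline}

Section~\ref{sec:example} explains the method on an example. Section~\ref{sec:calculus} recalls
$\TT{\PP}$ and defines its normal forms. Section~\ref{sec:model} constructs the model for one phase,
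and Section~\ref{sec:normalization} derives the theorem and its corollaries.
Section~\ref{sec:related} discusses related work.

\section{Normalizing one phase at a time}
\label{sec:example}

Besides extension types, $\TT{\PP}$ has types $\{p\}A$ of partial elements, which are introduced by
$\plam{p}a$ and may be used, as $u\at p$, only where $p$ is true. Let $p\neq\top$, and consider the
variables $x : \Ext{\Nat}{p}{0}$ and $f : (\{p\}\Nat)\to\Nat$. The normal form of
\[
  \bigl(\Out_p\,x,\ f\,(\plam{p}\,\Out_p\,x)\bigr)
  \qquad\text{is}\qquad
  \bigl(\Out_p\,x,\ f\,(\plam{p}\,0)\bigr).
\]
The first occurrence of $\Out_p\,x$ is at phase $\top$, where it is stuck. The second is at phase $p$,
where it computes.

No computation at phase $\top$ can inspect the argument of $f$, because the eliminator for
$\{p\}\Nat$ is unavailable there. An evaluator at phase $\top$ thus needs no semantic value for this
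argument. It can carry the term along, performing substitutions on it, and hand it to a normalizer
for phase $p$ when the time comes to read back a result. Dually, at phase $p$ the evaluator needs no
semantic value for $x$, whose type has become a singleton. The information needed about an element is
therefore as follows:
\begin{center}
  \begin{tabular}{lll}
    \toprule
    & $p$ true & $p$ not true\\
    \midrule
    $\{p\}A$ & a value of $A$ & nothing\\
    $\Ext{A}{p}{a}$ & nothing & a value of $A$\\
    \bottomrule
  \end{tabular}
\end{center}
With the phase fixed, we know once and for all which column applies to each $p$.

\section{The core calculus and its normal forms}
\label{sec:calculus}

\subsection{The core calculus $\TT{\PP}$}

Fix a bounded meet semilattice $(\PP,\top,\land)$ with decidable equality, so that its order is
decidable too. This hypothesis is automatic classically. It enters~\cite[\S6.5]{GSACB} as the
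requirement that proposition symbols denote decidable propositions, and it is necessary for deciding
equality, since $\{p\}\Nat=\{q\}\Nat$ will hold just when $p=q$.

We read the rules of~\cite[\S4.1]{GSACB} as a generalized algebraic theory extending that of
categories with families~\cite{Dyb}. For each $p\in\PP$ there is a proof-irrelevant judgment
$\Gamma\vdash p\ \mathit{true}$, stable under substitution. The true propositions include $\top$ and
are closed under $\land$ and upwards under $\leq$. There is a context extension $\Gamma,p$, and a
substitution $\Delta\to(\Gamma,p)$ is a substitution $\Delta\to\Gamma$ together with a proof that $p$
is true in $\Delta$. The two new connectives have the following rules.
\begin{mathpar}
  \inferrule{\Gamma,p\vdash A\ \mathit{type}}{\Gamma\vdash\{p\}A\ \mathit{type}}
  \and
  \inferrule{\Gamma,p\vdash a:A}{\Gamma\vdash\plam{p}a:\{p\}A}
  \and
  \inferrule{\Gamma\vdash u:\{p\}A\\ \Gamma\vdash p\ \mathit{true}}{\Gamma\vdash u\at p:A}
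  \\
  \inferrule{\Gamma\vdash A\ \mathit{type}\\ \Gamma,p\vdash a:A}{\Gamma\vdash\Ext{A}{p}{a}\ \mathit{type}}
  \and
  \inferrule{\Gamma\vdash a:A}{\Gamma\vdash\In_p\,a:\Ext{A}{p}{a}}
  \and
  \inferrule{\Gamma\vdash u:\Ext{A}{p}{a}}{\Gamma\vdash\Out_p\,u:A}
\end{mathpar}
They satisfy the $\beta$- and $\eta$-laws
\[
  (\plam{p}a)\at p=a,\qquad \plam{p}(u\at p)=u,\qquad
  \Out_p(\In_p\,a)=a,\qquad \In_p(\Out_p\,u)=u,
\]
and the \emph{boundary law}: $\Out_p\,u=a$ for $u:\Ext{A}{p}{a}$ when $p$ is true. The rule for
$\In_p$ in~\cite{GSACB} concludes $\In_p\,a:\Ext{A}{p}{a'}$ from $\Gamma,p\vdash a=a':A$. It is
interderivable with ours, since that premise gives $\Ext{A}{p}{a}=\Ext{A}{p}{a'}$.

The list of standard connectives is left open in~\cite{GSACB}. We take $\Pi$- and $\Sigma$-types with
$\beta$ and $\eta$, natural numbers with the dependent recursor $\Con{rec}$, intensional identity
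types with $\Con{J}$, and a Tarski universe $\Uni$ with decoding $\El$. The universe has a code for
each of $\Pi$, $\Sigma$, $\Nat$, $\Id$, $\{p\}(-)$, and $\Ext{-}{p}{-}$, and $\El$ takes each code
strictly to the corresponding type.

By \emph{types} and \emph{terms} we mean those of the initial model, so that definitional equality is
equality. A \emph{context} is a list of hypotheses $x:A$ and $p$. We sort the operations other than
$\El$ into two classes.
\begin{itemize}
  \item The \emph{constructors} are the type formers, their codes, and the introduction forms
    $\lambda$, pairing, $0$, $\Con{suc}$, $\Con{refl}$, $\plam{p}$, and $\In_p$.
  \item The \emph{eliminators} are application, the projections, $\Con{rec}$, $\Con{J}$, $-\at p$,
    and $\Out_p$. The argument being eliminated is called \emph{principal}.
\end{itemize}
Operations are fully annotated, although our notation omits the annotations. Thus application has the
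arguments $A$, $x.B$, $u$, $a$, and $\Out_p$ has the arguments $A$, $a$, $u$. An argument may lie
under a binder, which binds either some variables or one proposition.

\subsection{Phases and renamings}

\begin{definition}
  The \emph{phase} $\ph(\Gamma)\in\PP$ is the meet of the propositions listed in $\Gamma$. A
  \emph{renaming} $\Delta\to\Gamma$ is a function from the variables of $\Gamma$ to those of $\Delta$
  that defines a substitution $\Delta\to\Gamma$.
\end{definition}

\begin{lemma}\label{lem:truth}
  The proposition $p$ is true in $\Gamma$ if and only if $\ph(\Gamma)\leq p$.
\end{lemma}

\begin{proof}
  The rules give the ``if'' direction. For the converse, take the model whose category of contexts is
  the poset $\PP$, with one type and one term over each object. Extension by a type does nothing,
  extension by $p$ is the meet with $p$, and $p$ is true at $r$ when $r\leq p$. This model interprets
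  $\Gamma$ as $\ph(\Gamma)$.
\end{proof}

\subsection{Normal and neutral forms}

An \emph{expression} is a finite tree built from variables and the operations above, with all
annotations present. Variables are de Bruijn indices, which we write as names. Equality of expressions
is syntactic, and hence decidable.

In a given context, a variable \emph{denotes} itself. The expression $F(t_1,\dots,t_k)$ denotes the
result of applying $F$ to the denotations of the $t_i$, provided these exist and satisfy the premises
of $F$. Here each $t_i$ is read in the context extended by its binder. This context is determined by
$F$ and the earlier arguments, so an expression denotes at most one type or term.

\begin{definition}\label{def:normal}
  Among the expressions that have a denotation, the \emph{neutral} and the \emph{normal} ones are
  generated by the following clauses, each argument being judged in its own context.
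  \begin{enumerate}
    \item A variable is neutral.
    \item An eliminator is neutral if its principal argument is neutral and its other arguments are
      normal. For $\Out_p$ we require in addition that $p$ is not true.
    \item A constructor applied to normal arguments is normal.
    \item If $e$ is neutral, then $\El\,e$ is normal.
    \item A neutral expression is normal if its type is $\Nat$, an identity type, $\Uni$, or $\El\,c$
      where $c$ is denoted by a neutral expression.
  \end{enumerate}
  A \emph{normal form} of a type or term is a normal expression denoting it.
\end{definition}

\begin{lemma}\label{lem:rename}
  Let $w:\Delta\to\Gamma$ be a renaming with $\ph(\Delta)=\ph(\Gamma)$. If $n$ is normal (resp.\
  neutral) in $\Gamma$ and denotes $t$, then $n[w]$ is normal (resp.\ neutral) in $\Delta$ and denotes
  $t[w]$.
\end{lemma}

\begin{proof}
  By induction on Definition~\ref{def:normal}. All operations commute with substitution. Under a
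  binder, $w$ extends to a renaming between two contexts that again have equal phases. The condition
  on $\Out_p$ depends only on the phase, by Lemma~\ref{lem:truth}.
\end{proof}

\section{The normalization model at a fixed phase}
\label{sec:model}

Throughout this section we fix $r\in\PP$ and assume the following induction hypothesis.
\begin{equation}\tag{H}\label{hyp}
  \parbox{0.8\textwidth}{In each context of phase $s<r$, every type and every term has exactly one
  normal form.}
\end{equation}

\subsection{Worlds}

A \emph{world} is a context of phase $r$, and $\WW$ is the category of worlds and renamings. We say
that $p$ is \emph{on} if $r\leq p$ and \emph{off} otherwise. Let $X$ be a world.
\begin{itemize}
  \item If $p$ is on, then $X,p$ is a world, isomorphic to $X$ by the identity on variables. We
    identify the types, terms, and normal forms of the two.
  \item If $p$ is off, then $X,p$ has phase $r\land p<r$, so \eqref{hyp} applies to it.
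\end{itemize}

We work in the internal extensional type theory of presheaves on $\WW$, in which every construction
commutes with renaming. We use the Hofmann--Streicher universes $\VV_0\subseteq\VV_1\subseteq\VV_2$,
whose inclusions commute strictly with the type formers.

Restricting the syntax to worlds gives a presheaf $\Ty$ of types, and families $\Tm(A)$ and $\Var(A)$
of terms and variables of type $A$. By Lemma~\ref{lem:rename} we also have the families $\Nf(t)$ and
$\Ne(t)$ of normal and neutral expressions denoting $t$. In the same way, the types, terms, and normal
forms of $X,x:A$ or of $X,p$ form presheaves in $X$; we refer to their elements as lying \emph{under a
binder}. The operations of $\TT{\PP}$, the clauses of Definition~\ref{def:normal}, and the
substitution $t[a]$ of a term for a bound variable are natural, and so are available internally.

We need two further internal operations, which produce normal forms under binders.

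\begin{construction}[Binding a variable]\label{con:bind}
  Let $t$ lie under $x:A$. A function $f:(x:\Var(A))\to\Nf(t[x])$ determines $x.f(x):\Nf(t)$. At a
  world $X$, we restrict $f$ to the world $X,x:A$ and apply it to the last variable. This is natural
  because a renaming $Y\to X$ extends to a renaming $(Y,x:A)\to(X,x:A)$ preserving the last variable.
  Several variables are bound in the same way.
\end{construction}

\begin{construction}[Binding a proposition that is off]\label{con:off}
  Let $t$ lie under $p$, where $p$ is off. At a world $X$, we let $\nf_p(t):\Nf(t)$ be the normal form
  of $t$ in $X,p$ given by \eqref{hyp}. A renaming of worlds $Y\to X$ is also a renaming
  $(Y,p)\to(X,p)$ between contexts of equal phase. Hence $\nf_p$ is natural, by
  Lemma~\ref{lem:rename} and the uniqueness in \eqref{hyp}.
\end{construction}

\subsection{Witnesses and quotation}

\begin{definition}
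  For $i\in\{0,1\}$, a \emph{computability structure} $\wt{A}$ of level $i$ on $A:\Ty$ consists of a
  normal form $\wt{A}.\nf:\Nf(A)$, a family $\wt{A}(-):\Tm(A)\to\VV_i$, and \emph{reflection} and
  \emph{reification} maps
  \[
    \up:\Ne(a)\to\wt{A}(a),\qquad \dn:\wt{A}(a)\to\Nf(a)\qquad\text{for all }a:\Tm(A).
  \]
  These structures form a type $\Comp_i(A):\VV_{i+1}$, and $\Comp_0(A)\subseteq\Comp_1(A)$.
\end{definition}

\begin{definition}\label{def:witness}
  For each kind of argument $t$ of an operation, we define what a \emph{witness} $\wt{t}$ is, and the
  \emph{quotation} $\qt{t}:\Nf(t)$ that a witness determines. Both are relative to given witnesses for
  the type of $t$ and the types of its bound variables.
  \begin{enumerate}
    \item A witness for a type $A$ is an element $\wt{A}:\Comp_1(A)$, and $\qt{A}=\wt{A}.\nf$.
    \item A witness for a term $a:\Tm(A)$ is an element $\wt{a}:\wt{A}(a)$, and $\qt{a}=\dn\wt{a}$.
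    \item A witness for $t$ under $x:A$ is a function sending $a:\Tm(A)$ and $\wt{a}:\wt{A}(a)$ to a
      witness $\wt{t}(\wt{a})$ for $t[a]$. We set $\qt{t}=x.\qt{t[x]}$, using the witness
      $\wt{t}(\up x)$. Several variables are treated likewise.
    \item If $p$ is on, a binder $p$ is ignored.
    \item If $p$ is off, a witness for $t$ under $p$ is the element $\star$ of the unit type
      $\mathbf{1}$, and $\qt{t}=\nf_p(t)$.
  \end{enumerate}
\end{definition}

\begin{notation}
  When we build an expression from arguments that have witnesses, each omitted annotation stands for
  the quotation of the corresponding argument. For instance, the neutral application $e\,\qt{a}$
  below is annotated with $\qt{A}$ and $\qt{B}$.
\end{notation}

\subsection{The connectives}
\label{sec:connectives}

For each operation we now construct a witness for its result from witnesses for its arguments, and we
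check the equations of $\TT{\PP}$ on witnesses. Every type former $F$ receives the normal form
\[
  \wt{F(t_1,\dots,t_k)}.\nf=F(\qt{t_1},\dots,\qt{t_k}),
\]
so it remains to give its family, its reflection, and its reification. For the four connectives with
an $\eta$-law, that law shows that $\dn\wt{u}$ denotes $u$.

\subsubsection{Functions and pairs}

We define
\begin{align*}
  \wt{\Pi(A,B)}(u)&=(a:\Tm(A))\,(\wt{a}:\wt{A}(a))\to\wt{B}(\wt{a})(u\,a),\\
  (\up e)(\wt{a})&=\up(e\,\qt{a}),
  \qquad \dn\wt{u}=\lambda\qt{x.\,u\,x},\\[1ex]
  \wt{\Sigma(A,B)}(u)&=(\wt{a}:\wt{A}(u.1))\times\wt{B}(\wt{a})(u.2),\\
  \up e&=(\up(e.1),\up(e.2)),
  \qquad \dn\wt{u}=(\qt{u.1},\qt{u.2}).
\end{align*}
In the first reification, $\wt{u}$ itself is the witness for $x.\,u\,x$. In the second, its components
are the witnesses for $u.1$ and $u.2$. We put $\wt{(\lambda b)}=\wt{b}$ and
$\wt{(u\,a)}=\wt{u}(\wt{a})$, and we interpret pairing and projections by pairing and projections. The
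$\beta$- and $\eta$-laws for witnesses are then those of the internal language.

\subsubsection{Partial elements and extension types}

We implement the table of Section~\ref{sec:example}. The last two columns below give the witness for
the introduction form applied to $b$, and for the eliminator applied to $u$.
\begin{center}
  \begin{tabular}{llllll}
    \toprule
    type & $p$ & family at $u$ & $\up e$ & introduction & elimination\\
    \midrule
    $\{p\}A$ & on & $\wt{A}(u\at p)$ & $\up(e\at p)$ & $\wt{b}$ & $\wt{u}$\\
    $\{p\}A$ & off & $\mathbf{1}$ & $\star$ & $\star$ & (not needed)\\
    $\Ext{A}{p}{a}$ & on & $\mathbf{1}$ & $\star$ & $\star$ & $\wt{a}$\\
    $\Ext{A}{p}{a}$ & off & $\wt{A}(\Out_p\,u)$ & $\up(\Out_p\,e)$ & $\wt{b}$ & $\wt{u}$\\
    \bottomrule
  \end{tabular}
\end{center}
In the third row $\wt{a}$ is a witness for $\Out_p\,u$ by the boundary law. In the fourth row
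$\Out_p\,e$ is neutral because $p$ is true in no world. Reification is given, whether $p$ is on or off,
by
\[
  \dn\wt{u}=\plam{p}\qt{u\at p}\quad\text{at }\{p\}A,
  \qquad\qquad
  \dn\wt{u}=\In_p\qt{\Out_p\,u}\quad\text{at }\Ext{A}{p}{a}.
\]
On the left, $u\at p$ is regarded as a term under $p$, with witness $\wt{u}$. On the right,
$\Out_p\,u$ has the witness listed in the last column.

In the first and fourth rows, introduction and elimination are identities on witnesses, which gives
$\beta$ and $\eta$. In the second and third rows, $\eta$ is an equation in $\mathbf{1}$. In the third
row the boundary law holds by definition, and so does $\beta$, since $\In_p\,b$ has type
$\Ext{A}{p}{b}$. We have not treated $u\at p$, its $\beta$-law, or the boundary law when $p$ is off.
Each of these requires $p$ to be true, and they will be vacuous in Construction~\ref{con:model}.

\subsubsection{Natural numbers and identity types}

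The family $\wt{\Nat}$ is inductively generated by
\[
  \Con{ze}:\wt{\Nat}(0),\qquad
  \Con{su}:\wt{\Nat}(a)\to\wt{\Nat}(\Con{suc}\,a),\qquad
  \up:\Ne(a)\to\wt{\Nat}(a).
\]
The first two generators interpret $0$ and $\Con{suc}$. We put $\dn\Con{ze}=0$,
$\dn(\Con{su}\,m)=\Con{suc}(\dn m)$, and $\dn\up e=e$. The witness for
$\Con{rec}(x.C,\,c,\,xy.d,\,a)$ is $R(\wt{a})$, defined by recursion:
\[
  R(\Con{ze})=\wt{c},\qquad
  R(\Con{su}\,m)=\wt{d}(m,R(m)),\qquad
  R(\up e)=\up\Con{rec}(\qt{C},\qt{c},\qt{d},e).
\]
The first two clauses are the $\beta$-laws, and the last uses the reflection of $\wt{C}(\up e)$.

Similarly, $\wt{\Id(A,a,b)}(u)$ is a disjoint sum. It has an element $\Con{rfl}$ when
$(a,\wt{a})=(b,\wt{b})$ and $u=\Con{refl}\,a$, and an element $\up e$ for each $e:\Ne(u)$. We interpret
$\Con{refl}$ by $\Con{rfl}$, and put $\dn\Con{rfl}=\Con{refl}\,\qt{a}$ and $\dn\up e=e$. The witness
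for $\Con{J}(A,\,xyz.C,\,x.d,\,a,b,u)$ is
\[
  \wt{d}(\wt{a})\quad\text{if }\wt{u}=\Con{rfl},
  \qquad
  \up\Con{J}(\qt{A},\qt{C},\qt{d},\qt{a},\qt{b},e)\quad\text{if }\wt{u}=\up e.
\]
The first case is well-typed by the equations that accompany $\Con{rfl}$, and it gives the $\beta$-law.

\subsubsection{The universe}

We define
\[
  \wt{\Uni}(c)=\Nf(c)\times\Comp_0(\El\,c).
\]
Reification is the first projection, and $\wt{(\El\,c)}$ is the second component of $\wt{c}$. For
$e:\Ne(c)$ we put $\up e=(e,N_e)$, where $N_e.\nf=\El\,e$ and $N_e(a)=\Ne(a)$. Reflection in $N_e$ is
the identity, and reification is the inclusion given by Definition~\ref{def:normal}(5).

Let $\hat{F}$ be the code for a type former $F$. The witness for $\hat{F}(t_1,\dots,t_k)$ is the pair
\[
  \bigl(\hat{F}(\qt{t_1},\dots,\qt{t_k}),\ S\bigr),
\]
where $S$ is the structure defined above for $F$, applied to the decoded arguments and their
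witnesses. The decoded type arguments have structures of level $0$, and none of the preceding
definitions raises the level, so $S$ has level $0$. By cumulativity, $S$ is the same whether it is
computed in $\VV_0$ or in $\VV_1$. This is the decoding equation for $\hat{F}$.

\medskip

For the uniqueness of normal forms we record three properties of these definitions.

\begin{lemma}\label{lem:equations}
  Let all the arguments below be equipped with witnesses.
  \begin{enumerate}
    \item For each constructor $F$ we have $\qt{F(t_1,\dots,t_k)}=F(\qt{t_1},\dots,\qt{t_k})$.
    \item Let $E$ be an eliminator, other than $\Out_p$ with $p$ on or $-\at p$ with $p$ off. If its
      principal argument has witness $\up e$, then its result has witness $\up e'$, where $e'$ is $E$
      applied to $e$ and to the quotations of the other arguments.
    \item We have $\dn\up e=e$ at $\Nat$, at identity types, and at $\Uni$. If $\wt{c}=\up e_0$, then
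      $\qt{\El\,c}=\El\,e_0$, and $\dn\up e=e$ at $\El\,c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) holds by definition for type formers, codes, $0$, $\Con{suc}$, and $\Con{refl}$. For $\lambda$,
  pairs, $\plam{p}$, and $\In_p$, reification applies the constructor to the quotations of the
  eliminations, and by $\beta$ these eliminations are the original arguments with their original
  witnesses. (2) is the last clause in the definition for $\Con{rec}$ and $\Con{J}$, and is the
  definition of reflection for the other eliminators. (3) holds by definition.
\end{proof}

\subsection{The displayed model}

Recall that a \emph{displayed model} assigns a set of data to each element of each sort of the syntax,
depending on data for the indices of that sort. It also gives an action of each operation on these
data, satisfying the equations of the theory. The pairs of a syntactic element and a datum then form
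a model that projects onto the initial one. By initiality the projection has a section, which assigns
data to all of the syntax and commutes with every operation.

\begin{construction}\label{con:model}
  For any context $\Gamma$, of any phase, let $|\Gamma|$ be the presheaf on $\WW$ of substitutions
  $X\to\Gamma$. Then $|\Gamma,x:A|=(\gamma:|\Gamma|)\times\Tm(A[\gamma])$. By Lemma~\ref{lem:truth},
  $|\Gamma,p|$ is $|\Gamma|$ if $p$ is on and is empty if $p$ is off. The data over a context $\Gamma$,
  a substitution $\sigma:\Gamma\to\Delta$, a type $A$, and a term $a:A$ are global elements
  \begin{align*}
    \wt{\Gamma}&:|\Gamma|\to\VV_1,\\
    \wt{\sigma}&:(\gamma:|\Gamma|)\,(\wt{\gamma}:\wt{\Gamma}(\gamma))\to\wt{\Delta}(\sigma\gamma),\\
    \wt{A}&:(\gamma:|\Gamma|)\,(\wt{\gamma}:\wt{\Gamma}(\gamma))\to\Comp_1(A[\gamma]),\\
    \wt{a}&:(\gamma:|\Gamma|)\,(\wt{\gamma}:\wt{\Gamma}(\gamma))\to\wt{A}(\wt{\gamma})(a[\gamma]).
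  \end{align*}
  A proof of a proposition carries the trivial datum. Substitution acts by precomposition. The empty
  context carries $\mathbf{1}$, the family $\wt{(\Gamma,p)}$ is the restriction of $\wt{\Gamma}$ to
  $|\Gamma,p|$, and
  \[
    \wt{(\Gamma,x:A)}(\gamma,a)=(\wt{\gamma}:\wt{\Gamma}(\gamma))\times\wt{A}(\wt{\gamma})(a).
  \]
  The laws of a category with families hold as they do for families of sets. The data over a
  substitution into $\Gamma,p$ are the data over the underlying substitution into $\Gamma$, as the
  rules for $\Gamma,p$ require.

  Now let $t$ be an argument of an operation in context $\Gamma$, and fix $\gamma$ and $\wt{\gamma}$.
  A datum over $t$ yields a witness for $t[\gamma]$ in the sense of Definition~\ref{def:witness}: by
  evaluation if there is no binder or the binder is a proposition that is on, by currying if it binds
  variables, and trivially if it is a proposition that is off. We interpret the operation by applying
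  Section~\ref{sec:connectives} to these witnesses. The result depends on $(\gamma,\wt{\gamma})$ only
  through the substituted arguments and their witnesses, so the operation commutes with substitution.
  The remaining equations were checked in Section~\ref{sec:connectives}. In the cases omitted there,
  a proposition that is off is true in $\Gamma$. Then $|\Gamma|$ is empty by Lemma~\ref{lem:truth},
  and there is nothing to define or to check.
\end{construction}

From now on, $\wt{(-)}$ denotes the section of this displayed model.

\section{Normalization and decidability}
\label{sec:normalization}

\subsection{Normal forms at phase $r$}

We keep $r$ and \eqref{hyp} for this subsection.

\begin{construction}[The normalization function]
  Let $w:X\to\Gamma$ be a renaming from a world to any context. We define an element $\env(w)$ of
  $\wt{\Gamma}(w)$ at $X$ by recursion on the list $\Gamma$. It is $\star$ for the empty list, a
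  hypothesis $p$ adds nothing, and if the last hypothesis has type $A$ and is sent to the variable
  $x$, then
  \[
    \env(w,x)=(\env(w),\up x),\qquad\text{reflecting in }\wt{A}(\env(w)).
  \]
  For a type or term $t$ in a world $X$, we put $\sem{t}=\wt{t}(\env(\id_X))$. We define $\norm(t)$ to
  be the quotation of $t$ with the witness $\sem{t}$. It is a normal form of $t$ by construction.
\end{construction}

\begin{lemma}\label{lem:quote}
  Let $t$ be an argument of an operation in a world $X$, with the witness obtained from $\wt{t}$ at
  $\env(\id_X)$. If the extension of $X$ by the binder of $t$ is a world, then $\qt{t}$ is $\norm(t)$
  as computed in that world.
\end{lemma}

\begin{proof}
  Since $\up$ and each $\wt{A}$ are natural, induction on $\Gamma$ shows that $\env(w)$ restricts
  along a renaming of worlds $v:Y\to X$ to $\env(wv)$. Hence $\env(\id_{X,x:A})$ is the restriction of
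  $\env(\id_X)$ paired with $\up x$. This is exactly the environment in which $\qt{t}$ evaluates
  $\wt{t}$, by Definition~\ref{def:witness}(3) and Construction~\ref{con:bind}. The same applies to
  several variables. A proposition that is on changes neither the environment nor the quotation.
\end{proof}

\begin{proposition}\label{prop:step}
  Assuming \eqref{hyp}, every type and term in a context of phase $r$ has exactly one normal form.
\end{proposition}

\begin{proof}
  Existence is given by $\norm$. For uniqueness we prove two statements, for all worlds at once, by
  induction on Definition~\ref{def:normal}:
  \begin{enumerate}
    \item[(a)] if $e$ is neutral and denotes $a$, then $\sem{a}=\up e$;
    \item[(b)] if $n$ is normal and denotes $t$, then $\norm(t)=n$.
  \end{enumerate}
  Observe first that whenever a clause has a normal argument $n$ denoting $t$, we have $\qt{t}=n$. If
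  the context of the argument is a world, this follows from Lemma~\ref{lem:quote} and the induction
  hypothesis (b). Otherwise the argument lies under some $p$ that is off, and $\qt{t}=\nf_p(t)=n$ by
  the uniqueness in \eqref{hyp}.

  Consider now the five clauses. For a variable, (a) is the definition of $\env$. For a neutral
  elimination, the principal argument has witness $\up e$ by the induction hypothesis (a), and the
  other arguments are their own quotations by the observation. The two exceptions in
  Lemma~\ref{lem:equations}(2) cannot occur in a neutral expression over a world, so that lemma gives
  (a). For a constructor, (b) follows from the observation and Lemma~\ref{lem:equations}(1). In the
  last two clauses, (b) follows from Lemma~\ref{lem:equations}(3) and the induction hypothesis (a) for
  the neutral expressions involved.
\end{proof}

\subsection{Normal forms at every phase}

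\begin{theorem}[Normalization]\label{thm:main}
  Let $\PP$ be a bounded meet semilattice with decidable equality. In every context of $\TT{\PP}$,
  every type and every term has exactly one normal form.
\end{theorem}

\begin{proof}
  If $\PP$ is finite, we argue by induction on the number of elements below the phase of the context.
  Proposition~\ref{prop:step} is the induction step.

  In general, a derivation in $\TT{\PP}$ mentions finitely many symbols. These generate a finite
  bounded subsemilattice $\QQ$, and the derivation is one of $\TT{\QQ}$. The inclusion
  $\QQ\subseteq\PP$ preserves meets and reflects the order, so the condition on $\Out_p$ in
  Definition~\ref{def:normal}, namely $\ph(\Gamma)\not\leq p$, has the same meaning in both theories.

  A given type or term $t$ and its context thus come from some $\TT{\QQ}$ with $\QQ$ finite. There $t$
  has a normal form, which remains a normal form of $t$ in $\TT{\PP}$. If $n$ and $n'$ are both normal
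  forms of $t$ in $\TT{\PP}$, then the finitely many derivations showing this lie in a single
  $\TT{\QQ'}$ with $\QQ'$ finite, and so $n=n'$.
\end{proof}

We write $\norm(t)$ for the normal form of $t$, at any phase.

\begin{corollary}\label{cor:sound}
  Let $t$ and $t'$ be two types, or two terms of the same type, in a context $\Gamma$. Then $t=t'$ if
  and only if $\norm(t)=\norm(t')$; that is, normalization is sound and complete. Every normal
  expression is the normal form of its denotation, so $\norm$ is a bijection from the types and terms
  over $\Gamma$ to the normal expressions over $\Gamma$.
\end{corollary}

\begin{proof}
  Denotation is a function on normal expressions, and Theorem~\ref{thm:main} says that it is
  bijective, with inverse $\norm$.
\end{proof}

\begin{corollary}\label{cor:decidable}
  Definitional equality of types and of terms in $\TT{\PP}$ is decidable. So is type checking of
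  fully annotated expressions.
\end{corollary}

\begin{proof}
  Normal forms are trees with decidable equality, so the first claim follows from
  Corollary~\ref{cor:sound}. To decide whether an expression has a denotation we recurse on it. The
  premises to be checked are equations between types and judgments $p\ \mathit{true}$, and the latter
  are decidable by Lemma~\ref{lem:truth}.
\end{proof}

\begin{corollary}\label{cor:injective}
  Type formers are injective and disjoint: if $F(t_1,\dots,t_k)=G(u_1,\dots,u_l)$ for type formers
  $F$ and $G$, then $F$ and $G$ coincide, including any proposition symbol, and $t_i=u_i$ for all $i$.
\end{corollary}

\begin{proof}
  The trees $F(\norm(t_1),\dots,\norm(t_k))$ and $G(\norm(u_1),\dots,\norm(u_l))$ are normal forms of
  the same type, so they are identical. From left to right, corresponding subtrees are read in the
  same context and hence have the same denotation.
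\end{proof}

\begin{remark}[Computability]
  The proof is constructive, and it describes normalization by evaluation with one addition: to read
  back a term under a proposition that is off, the algorithm calls itself at the smaller phase. That
  $\norm$ is recursive, when the meet and equality of $\PP$ are, can also be seen directly. One
  enumerates the derivations of the finite-semilattice theory $\TT{\QQ}$ containing the input until
  one of them exhibits a normal form of it.
\end{remark}

\begin{remark}[Other connectives]
  The argument uses a connective of Martin-L\"of type theory only through its witnesses, their
  equations, and Lemma~\ref{lem:equations}. Only the definitions for $\{p\}A$ and $\Ext{A}{p}{a}$ ask
  whether a proposition is on. Further inductive types can therefore be added on the pattern of
  $\Nat$ and $\Id$, leaving the induction on phases as it is.
\end{remark}

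\section{Related work}
\label{sec:related}

\subsection{Stabilized neutrals}

The calculus $\TT{\PP}$ and its normalization theorem are due to Gratzer et al.~\cite{GSACB}, and
theirs is the only earlier proof known to us. The model in Lemma~\ref{lem:truth} is their stripping
model. Their normal forms differ from ours in carrying enough information to be restricted
structurally along $(\Gamma,p)\to\Gamma$. Ours are restricted along this map by normalizing again,
which suffices for all the consequences above.

The option of shrinking the category of renamings instead of stabilizing neutrals is mentioned, but
not taken, in~\cite[\S6]{GSACB}. Huang~\cite{Hua} raises the same option for cubical type theory and
explains why it fails there: identifying interval variables can destabilize a neutral, and composition
requires arbitrary substitutions of interval variables. The propositions of $\TT{\PP}$ are closed and
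never eliminated, so these obstacles are absent. The remaining problem is to reify under a new
assumption, and Construction~\ref{con:off} solves it. We make no claim to simplify the cubical proof
of~\cite{SA}.

\subsection{Normalization by gluing}

Presheaves over renamings were used for normalization by evaluation by Fiore~\cite{Fio} for simple
types, and by Altenkirch and Kaposi~\cite{AK} for dependent types. Our computability structures, and
our treatment of $\Pi$-types and the universe, are those of Coquand~\cite{Coq}. The pointwise passage
from witnesses to a displayed model is the sconing construction of Bocquet, Kaposi, and
Sattler~\cite{BKS}. Both~\cite{AK} and~\cite{BKS} prove uniqueness of normal forms by a second
induction, as we do in Proposition~\ref{prop:step}. Here uniqueness has two further uses: it makes the
normalizers for smaller phases natural, and it removes the finiteness assumption on $\PP$. Deriving
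injectivity from normal forms is an argument of Hancock's, recalled in~\cite{Coq}. Carneiro et
al.~\cite{CCF} give a domain-theoretic method for proving injectivity without normalization.

\subsection{Singletons and extension types}

When $p$ is on, $\Ext{A}{p}{a}$ is a singleton type, and we follow the established practice of
reading back each of its elements as $a$~\cite{SH06,ACP}. Extension types originate with Riehl and
Shulman~\cite{RS}, and we borrow the word \emph{phase} from Sterling and Harper~\cite{SH21}.
Kraus~\cite{Kra} shows that extension types, including those of $\TT{\PP}$, are definable in two-level
type theory; that work does not address decidability.

\section{Conclusions and future work}

Normalization for $\TT{\PP}$ follows from the standard model for Martin-L\"of type theory, applied once
for each phase and combined by induction over a finite semilattice. We have not studied the cost of
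the resulting algorithm, which evaluates a term afresh on entering a new phase and may therefore
repeat work that stabilized neutrals would share. It would also be interesting to know whether the
induction extends to a distributive lattice of closed propositions with case analysis on disjunctions.

\end{document}
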